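\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\pat{\mathcal{P}}
\newcommand\tl{\tilde{\lambda}}
\DeclareMathOperator{\hgt}{ht}

\title{On patterns of nearly maximal area and the top grades of local Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B67 (05E10)}
\keywords{Gelfand-Tsetlin pattern, area of a pattern, local Weyl module, stable range, fermionic formula}

\begin{document}
\begin{abstract}
Raghavan, Ravinder and Viswanath showed that exactly one Gelfand-Tsetlin pattern with given bounding sequence and weight has maximal area. Correspondingly, in simply laced types, the top graded piece of each weight space of a local Weyl module is a line. We bound the loss of area from below by the squared distance to the maximizing pattern, with the best constant, and show that the area has no other local maximum.

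We then determine, in all simply laced types, exactly how many of the top graded pieces have their dimensions given by numbers of colored partitions, and we compute the first discrepancy. Finally, we find the top grade and its multiplicity for every simple Lie algebra.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
This paper is about what happens near the maximum in a theorem of Raghavan, Ravinder and Viswanath~\cite{rrv}. Let $\lambda$ be a non-increasing sequence of $n$ real numbers that majorizes $\mu\in\mathbb{R}^n$. Their main theorem \cite[Theorem~3.2]{rrv} singles out a Gelfand-Tsetlin pattern $\pat_*$ with bounding sequence $\lambda$ and weight~$\mu$. Its area is $M=\frac12(\|\lambda\|^2-\|\mu\|^2)$, and every other such pattern has smaller area.

The theorem has a counterpart for current algebras \cite[Proposition~4.2]{rrv}. Let $\g$ be a simply laced simple Lie algebra of rank $r$, and $\mu$ a weight of the local Weyl module $W(\lambda)$ of $\g[t]$. Then the highest grade in the weight space $W(\lambda)_\mu$ is $M=\frac12((\lambda|\lambda)-(\mu|\mu))$, and it occurs once. We strengthen these statements in three ways.

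In \S\ref{s:area} we make the uniqueness quantitative. If a pattern $\pat$ and the maximizer $\pat_*$ have rows $\lambda^j$ and $\lambda_*^j$, then
\[
\operatorname{area}(\pat)\ \le\ M-\frac{\|\lambda^j-\lambda^j_*\|_1^2}{4(n-j)}\qquad(1\le j<n).
\]
The constant is optimal for every $n$ and every $j\ge2$; the first row is fixed by the weight. We also show that $\pat_*$ is the only local maximum of the area.

In \S\ref{s:range} we go below the top grade. Take $\mu$ dominant and write $\lambda-\mu=\sum v_i\alpha_i$. The dimension $b_d$ of the piece of grade $M-d$ in $W(\lambda)_\mu$ is at most the number $p_r(d)$ of $r$-colored partitions of~$d$. In type~$A$ it counts partition overlaid patterns (POPs) of depth~$d$, and \cite[Corollary~5.11]{rrv} gives $b_d=p_r(d)$ when $\lambda-d\theta$ is dominant and at least $\mu$, where $\theta$ is the highest root. We prove, in all simply laced types, that $b_d=p_r(d)$ \emph{if and only if}
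\begin{equation}\label{e:intro}
d\ <\ N:=\min_{\gamma,\,i}\ \bigl\{(\gamma|\gamma+\mu)+\max(0,\,v_i+1-2\gamma_i)\bigr\},
\end{equation}
where $\gamma=\sum\gamma_i\alpha_i$ runs over the non-negative part of the root lattice. We also compute $p_r(N)-b_N$ (Theorem~\ref{t:range}). In type $A$ one finds $N=1+\min v_i$. This simple answer fails for one explicit family in type~$D$, and for $\mu=0$ and all large $\lambda$ in type $E_8$ (Corollary~\ref{c:explicit}).

In \S\ref{s:all} we remove the hypothesis that $\g$ is simply laced from the description of the top piece. The formula for $M$ survives once $\lambda$ and $\mu$ are suitably lifted to the unfolded Dynkin diagram. The top piece need no longer be a line, and we give its dimension. We do not obtain an analogue of \eqref{e:intro} in these types.

The pattern $\pat_*$ is the output of the Top Kill algorithm of~\cite{fmps}, and in the integral case it is the greatest tableau of~\cite{mn}. The stability conjecture of \cite{rrv} was proved by Ravinder~\cite{rav}, and the resulting direct limits are studied in~\cite{brv}. In type~$A$, the range $d\le\min v_i$ can also be extracted from the Brundan--Ostrik presentation of the cohomology of Spaltenstein varieties~\cite{bo}. By~\cite{kn}, the $b_d$ are Betti numbers of Nakajima quiver varieties. Stabilization results for these, and for zastava spaces, are found in \cite{zv} and~\cite{mw}. To our knowledge the exact range \eqref{e:intro} is new. Our proof of it compares two known character formulas, the fermionic formula and Hausel's formula.

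The elementary \S\ref{s:area} and the representation theoretic \S\S\ref{s:range}--\ref{s:all} do not depend on each other.

\section{Notation}\label{s:notation}
\noindent
We collect here the conventions on patterns, modules and $q$-series. Numbered results of \cite{rrv} are quoted from its arXiv version.

\subsection{Patterns and their deficit}
For a real sequence $\eta$, put $S_k(\eta)=\eta_1+\dots+\eta_k$. Let $\|\eta\|$ be its Euclidean norm and $\|\eta\|_1=\sum|\eta_i|$. Sequences $\eta$ and $\kappa$ of lengths $j+1$ and $j$ \emph{interlace} if $\eta_i\ge\kappa_i\ge\eta_{i+1}$ for all~$i$. In this case put
\[
\triangle(\eta,\kappa)=\sum_{i}(\eta_i-\kappa_i)(\kappa_i-\eta_{i+1}),\qquad
D(\eta,\kappa)=\sum_{i<h}(\eta_i-\kappa_i)(\kappa_h-\eta_{h+1}).
\]
With $m=S_{j+1}(\eta)-S_j(\kappa)$, we have by \cite[Proposition~3.3]{rrv}
\begin{equation}\label{e:trap}
\triangle(\eta,\kappa)+D(\eta,\kappa)=\tfrac12\bigl(\|\eta\|^2-\|\kappa\|^2-m^2\bigr).
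\end{equation}

A \emph{pattern} $\pat$ consists of real rows $\lambda^1,\dots,\lambda^n$ of lengths $1,\dots,n$, with consecutive rows interlacing. Its \emph{bounding sequence} is $\lambda=\lambda^n$, and its \emph{weight} $\mu$ is defined by $S_j(\mu)=S_j(\lambda^j)$. Then $\lambda$ \emph{majorizes} $\mu$ \cite[Proposition~3.1]{rrv}: we have $S_k(\lambda)\ge S_k(\mu^\downarrow)$ for all $k$, with equality for $k=n$, where $\mu^\downarrow$ is the non-increasing rearrangement of~$\mu$.

The \emph{area} $\triangle(\pat)$ and the \emph{deficit} $D(\pat)$ are the sums of $\triangle(\lambda^{j+1},\lambda^j)$ and of $D(\lambda^{j+1},\lambda^j)$ over $1\le j<n$. The deficit is called the proper trapezoidal area in~\cite{rrv}. By \eqref{e:trap},
\[
\triangle(\pat)=\tfrac12(\|\lambda\|^2-\|\mu\|^2)-D(\pat).
\]
By \cite[Theorem~3.2]{rrv}, whenever $\lambda$ majorizes $\mu$ there is a unique pattern $\pat_*$ of deficit zero with these data.

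\subsection{Local Weyl modules}
Let $\g=\mathfrak n^-\oplus\h\oplus\mathfrak n^+$ be a complex simple Lie algebra of rank~$r$, with simple roots $\alpha_i$, fundamental weights $\varpi_i$ and highest root $\theta$. Normalize the invariant form by $(\theta|\theta)=2$. Let $Q$ be the root lattice and $Q_+$ its non-negative part, and write $\mu\le\lambda$ if $\lambda-\mu\in Q_+$. For $\gamma\in Q$ we write $\gamma=\sum\gamma_i\alpha_i$, $\hgt\gamma=\sum\gamma_i$ and $T(\gamma)=\frac12(\gamma|\gamma)$.

For dominant integral $\lambda$, let $V(\lambda)$ be the irreducible $\g$-module of highest weight $\lambda$. The \emph{local Weyl module} $W(\lambda)$ is the largest finite dimensional $\g[t]$-module generated by a vector of weight $\lambda$ that is killed by $\mathfrak n^+[t]$ and $\h\otimes t\mathbb C[t]$. It is graded, with the generator in grade~$0$, and $[k]$ denotes the piece of grade~$k$. Each such piece is a $\g$-module. So in studying $W(\lambda)_\mu[k]$ we may and do assume that $\mu$ is dominant and $\mu\le\lambda$.

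\subsection{Some $q$-series}
Put $(q)_n=(1-q)\cdots(1-q^n)$, so that $\sum_dp_r(d)q^d=(q)_\infty^{-r}$. For $\xi\in Q_+$ and dominant $\nu$, put
\[
(q)_\xi=\prod_i(q)_{\xi_i},\qquad
[\nu,\xi]=\prod_i\binom{\langle\nu,\alpha_i^\vee\rangle+\xi_i}{\xi_i}_{q}.
\]
Thus $[\nu,\xi]$ enumerates, by total size, the $r$-tuples of partitions whose $i$th member has at most $\xi_i$ parts, each at most $\langle\nu,\alpha_i^\vee\rangle$. For $\xi\in Q\setminus Q_+$ we set $1/(q)_\xi=0$ and $[\nu,\xi]=0$.

For $\xi\in Q$ put $\psi(\xi)=\max(0,\,1+\min_i\xi_i)$. If $\xi\in Q_+$, let $e(\xi)$ be the number of indices $i$ at which $\xi_i$ is minimal. Otherwise let $e(\xi)=1$. In both cases
\begin{equation}\label{e:Delta}
\Delta(\xi):=\frac1{(q)_\infty^{r}}-\frac1{(q)_\xi}=e(\xi)\,q^{\psi(\xi)}+\text{higher powers of $q$}.
\end{equation}

\section{On Gelfand-Tsetlin patterns of nearly maximal area}\label{s:area}
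\noindent
The aim of this section is the following refinement of \cite[Theorem~3.2]{rrv}.

\begin{theorem}\label{t:area}
Let $\lambda$ be a non-increasing sequence of $n\ge2$ real numbers that majorizes $\mu$. Let $\mathcal G$ be the polytope of patterns with bounding sequence $\lambda$ and weight~$\mu$. For $\pat\in\mathcal G$, put $x_j=\frac12\|\lambda^j-\lambda_*^j\|_1$, where $\lambda^j$ and $\lambda^j_*$ are the rows of $\pat$ and~$\pat_*$.
\begin{enumerate}[\upshape(A)]
\item We have
\begin{equation}\label{e:master}
D(\pat)\ \ge\ \sum_{l=1}^{n-1}\max(0,\,x_l-x_{l+1})^2.
\end{equation}
Consequently $D(\pat)\ge x_j^2/(n-j)$ for $1\le j<n$.
\item If $n\ge3$, $\lambda=(L,0,\dots,0,-L)$ with $L>0$, and $\mu=0$, then \eqref{e:master} is an equality on all of $\mathcal G$. The constant $1/(n-j)$ cannot be improved for any $2\le j<n$.
\item There is a homotopy from the identity of $\mathcal G$ to the constant map $\pat_*$ along which the area strictly increases whenever the pattern moves. Hence $\pat_*$ is the only local maximum of the area, and every non-empty set $\{\pat\in\mathcal G:\triangle(\pat)\ge c\}$ is contractible.
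\end{enumerate}
\end{theorem}

The proof is in \S\ref{ss:pfarea}. It uses a closed form of the step by which $\pat_*$ is built. For a real number $m$ and a sequence $\eta$ of length $j+1$, define a sequence $G_m(\eta)$ of length $j$ by
\[
G_m(\eta)_i=\max(\eta_i,m)+\min(\eta_{i+1},m)-m.
\]
Since $|\max(y,m)-\max(y',m)|+|\min(y,m)-\min(y',m)|=|y-y'|$, we have
\begin{equation}\label{e:contract}
\|G_m(\eta)-G_m(\eta')\|_1\le\|\eta-\eta'\|_1.
\end{equation}

\begin{lemma}\label{l:step}
Let $\eta$ and $\kappa$ be interlacing sequences of lengths $j+1$ and $j$. Put $m=S_{j+1}(\eta)-S_j(\kappa)$ and $\kappa_*=G_m(\eta)$.
\begin{enumerate}[\upshape(1)]
\item $\kappa_*$ interlaces $\eta$, and $D(\eta,\kappa_*)=0$.
\item $\kappa_*$ majorizes $\kappa$.
\item $\|\kappa-\kappa_*\|_1\le2\sqrt{D(\eta,\kappa)}$.
\item If $\kappa\ne\kappa_*$, then $D(\eta,\cdot)$ strictly decreases along the segment from $\kappa$ to $\kappa_*$.
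\end{enumerate}
\end{lemma}
\begin{proof}
The $i$th entry of $\kappa_*$ is $\eta_i$ if $m\le\eta_{i+1}$, is $\eta_{i+1}$ if $m\ge\eta_i$, and is $\eta_i+\eta_{i+1}-m$ otherwise. So $\kappa_*$ interlaces $\eta$. If $i<h$, then $m\le\eta_{i+1}$ or $m\ge\eta_h$. Thus every term of $D(\eta,\kappa_*)$ vanishes, which proves~(1).

For $0\le k\le j$ put
\[
u_k=S_k(\eta)-S_k(\kappa)=\sum_{i\le k}(\eta_i-\kappa_i),\qquad
w_k=S_{k+1}(\eta)-m-S_k(\kappa)=\sum_{h>k}(\kappa_h-\eta_{h+1}).
\]
The $u_k$ increase weakly from $u_0=0$, and the $w_k$ decrease weakly to $w_j=0$. Also $u_kw_k\le D(\eta,\kappa)$. Since $\eta_1-m=w_0\ge0$, summing the definition of $G_m$ gives $S_k(\kappa_*)=S_k(\eta)+\min(\eta_{k+1},m)-m$. Therefore
\[
S_k(\kappa_*)-S_k(\kappa)=\min(u_k,w_k).
\]
This is non-negative and vanishes at $k=j$, which proves (2). As a function of $k$ it rises from $0$ and then falls to $0$. Its total variation, which is $\|\kappa_*-\kappa\|_1$, is thus twice its maximum. As $\min(u_k,w_k)^2\le u_kw_k$, we get~(3).

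By \eqref{e:trap}, for fixed $\eta$ and $m$ the function $D(\eta,\kappa)$ is $\frac12\|\kappa\|^2$ plus an affine function of~$\kappa$. On the segment it is therefore strictly convex and non-negative, and it vanishes at the end point. This gives~(4).
\end{proof}

\subsection{Proof of Theorem~\ref{t:area}}\label{ss:pfarea}
By Lemma~\ref{l:step}(3), the rows of a pattern of deficit zero satisfy
\begin{equation}\label{e:greedy}
\lambda_*^j=G_{\mu_{j+1}}(\lambda_*^{j+1}).
\end{equation}
Write $D_j=D(\lambda^{j+1},\lambda^j)$ and $G=G_{\mu_{j+1}}$. From Lemma~\ref{l:step}(3), \eqref{e:contract} and \eqref{e:greedy},
\[
2x_j\le\|\lambda^j-G(\lambda^{j+1})\|_1+\|G(\lambda^{j+1})-G(\lambda_*^{j+1})\|_1\le2\sqrt{D_j}+2x_{j+1}.
\]
This proves \eqref{e:master}. Since $x_n=0$, the Cauchy--Schwarz inequality gives $x_j\le\sum_{l\ge j}\sqrt{D_l}\le\sqrt{(n-j)D(\pat)}$. So (A) holds.

In (B), the patterns have first row $0$ and $l$th row $(y_l,0,\dots,0,-y_l)$ for $l\ge2$, where $0\le y_2\le\dots\le y_n=L$. We have $D_1=0$ and $D_l=(y_{l+1}-y_l)^2$ for $l\ge2$. Hence $x_1=0$ and $x_l=L-y_l$ for $l\geq2$, and \eqref{e:master} is an equality. If $y_2=\dots=y_j=0$ and $y_j,\dots,y_n$ are equally spaced, then $D(\pat)=x_j^2/(n-j)>0$.

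For (C), let $1\le j<n$ and $0\le s\le1$, and define $\pat_{j,s}$ as follows. Keep the rows $j+1,\dots,n$ of $\pat$. As row $j$ take
\[
\kappa_s=(1-s)\lambda^j+s\,G_{\mu_{j+1}}(\lambda^{j+1}).
\]
By Lemma~\ref{l:step}, this row interlaces $\lambda^{j+1}$ and majorizes $\lambda^j$, hence also $(\mu_1,\dots,\mu_j)$. So we may take as rows $1,\dots,j$ the pattern of deficit zero with bounding sequence $\kappa_s$ and weight $(\mu_1,\dots,\mu_j)$.

By \eqref{e:greedy}, $\pat_{j,s}\in\mathcal G$ depends continuously on $(\pat,s)$. Moreover $\pat_{1,0}=\pat$, $\pat_{j,1}=\pat_{j+1,0}$ and $\pat_{n-1,1}=\pat_*$. The deficit of $\pat_{j,s}$ is $D(\lambda^{j+1},\kappa_s)+\sum_{l>j}D_l$. By Lemma~\ref{l:step}(4), it strictly decreases in $s$ unless $\pat_{j,s}$ is constant. Running through $j=1,\dots,n-1$ gives the homotopy.\qed

\section{The exact stable range for local Weyl modules}\label{s:range}
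\noindent
In this section $\g$ is simply laced. Fix dominant weights $\mu\le\lambda$, and put
\[
v=\lambda-\mu,\qquad M=\tfrac12\bigl((\lambda|\lambda)-(\mu|\mu)\bigr),\qquad b_d=\dim W(\lambda)_\mu[M-d],\qquad B(q)=\sum_db_dq^d.
\]
For $\gamma\in Q_+$ put
\[
F(\gamma)=(\gamma|\gamma+\mu)+\psi(v-2\gamma).
\]
The number $N$ of \eqref{e:intro} is the minimum of $F$ on $Q_+$.

\begin{theorem}\label{t:range}
For $d\ge0$, we have $b_d=p_r(d)$ if and only if $d<N$. The difference $p_r(d)-b_d$ is non-decreasing in~$d$, and its first non-zero value is
\begin{equation}\label{e:defect}
p_r(N)-b_N=\sum_{\gamma\in Q_+,\ F(\gamma)=N}e(v-2\gamma).
\end{equation}
\end{theorem}

Since $N\ge1$, the case $d=0$ is the statement $b_0=1$ of \cite[Proposition~4.2]{rrv}. For an example, take $\g$ of type $D_4$, $\lambda=\varpi_1+\varpi_3+\varpi_4$ and $\mu=0$. Then $v=(2,3,2,2)$, and $F$ attains its minimum $2$ only at $\gamma=\theta$. So $b_2=13$, whereas $p_4(2)=14$, although all $v_i\ge2$.

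The proof is given in \S\ref{ss:pfrange}. We first state the results on which it rests.

\subsection{Three known descriptions of $W(\lambda)$}
A \emph{chain} is a sequence $\tau^1\ge\tau^2\ge\cdots$ in $Q_+$ that is eventually zero.

\subsubsection{The Fock space}\label{sss:fock}
The module $W(\lambda)$ is a Demazure submodule of a level one module of the affine algebra \cite{cl,fl}. The $\mu$-weight space of the latter for $\h$ is the polynomial ring $\mathcal F=\operatorname{Sym}(\h\otimes t^{-1}\mathbb C[t^{-1}])$, on which $\h\otimes t$ acts by partial derivatives in the variables of degree one~\cite{fk}. The space $W(\lambda)_\mu[M-d]$ lies in the component $\mathcal F_d$ of degree~$d$, which has dimension $p_r(d)$. In particular $b_d\le p_r(d)$.

\subsubsection{The fermionic formula}
For dominant $\nu$,
\begin{equation}\label{e:ferm}
\sum_k\bigl[W(\lambda)[k]:V(\nu)\bigr]q^{-k}=\sum_\tau q^{-(\lambda|\tau^1)}\prod_{k\ge1}q^{T(\tau^k)}\,[\lambda-\tau^1-\dots-\tau^k,\ \tau^k-\tau^{k+1}].
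\end{equation}
The sum is over chains with $\sum\tau^k=\lambda-\nu$ such that every $\lambda-\tau^1-\dots-\tau^k$ is dominant. This is \cite[Corollary~C]{naoi}, which builds on \cite{ak,dk}, in the notation of \cite[\S1]{moz}.

\subsubsection{Hausel's formula}
Let $x^\beta=\prod x_i^{\beta_i}$ be monomials in formal variables. For $\beta\in Q_+$ put
\[
J_\beta=\sum_{\text{chains with }\tau^1=\beta}\ \frac{\prod_{k\ge2}x^{\tau^k}q^{T(\tau^k)}}{\prod_{k\ge1}(q)_{\tau^k-\tau^{k+1}}},\qquad\text{and let}\qquad
R_\lambda=\sum_{\beta\in Q_+}x^\beta q^{T(\beta)-(\lambda|\beta)}J_\beta .
\]
Then
\begin{equation}\label{e:hausel}
\sum_{\beta,k}\dim W(\lambda)_{\lambda-\beta}[k]\;q^{-k}x^\beta=R_\lambda/R_0.
\end{equation}
This is Hausel's formula for the Betti numbers of quiver varieties~\cite{hausel}, as written in \cite[\S1]{moz}. It applies to $W(\lambda)$ by the graded isomorphism between $W(\lambda)$ and the homology of these varieties \cite[Theorem~1.2]{kn}.

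\subsection{An expansion of the discrepancy}
For pairs $\gamma\ge\gamma'$ in $Q_+$ put
\[
E(\gamma,\gamma')=(\mu|\gamma)+T(\gamma)+T(\gamma'),\qquad
\Phi(\gamma,\gamma')=E(\gamma,\gamma')+\psi(v-\gamma-\gamma').
\]
Only finitely many pairs have $E$ below a given bound. Let $N'$ be the minimum of $\Phi$. Since $\Phi(\gamma,\gamma)=F(\gamma)$, we have $N'\le N$. Equality will come out of the proof.

\begin{proposition}\label{p:expand}
We have
\[
(q)_\infty^{-r}-B(q)\ \equiv\ q^{N'}\sum_{\gamma\in Q_+,\ F(\gamma)=N'}e(v-2\gamma)\pmod{q^{N'+1}}.
\]
\end{proposition}
\begin{proof}
Put $J_\beta=0$ for $\beta\notin Q_+$, and write $[x^\gamma]$ for the coefficient of $x^\gamma$. For $\beta=v-\gamma$ we have
\begin{equation}\label{e:expo}
M+T(\beta)-(\lambda|\beta)=(\mu|\gamma)+T(\gamma).
\end{equation}
So the coefficient of $x^v$ in \eqref{e:hausel} gives
\begin{equation}\label{e:B}
B(q)=\sum_{\gamma\in Q_+}q^{(\mu|\gamma)+T(\gamma)}\,[x^\gamma]\,\frac{J_{v-\gamma}}{R_0}.
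\end{equation}
Sorting chains by their second term gives, for all $\beta\in Q$, the recursion (compare~\cite{ffjmm})
\[
J_\beta=\sum_{\gamma'\in Q_+}\frac{x^{\gamma'}q^{T(\gamma')}}{(q)_{\beta-\gamma'}}\,J_{\gamma'}.
\]
Comparing this with the definition of $R_0$, we get
\[
J_\beta=(q)_\infty^{-r}R_0-\sum_{\gamma'\in Q_+}x^{\gamma'}q^{T(\gamma')}\Delta(\beta-\gamma')\,J_{\gamma'}.
\]
Substitute this in \eqref{e:B}. The first term contributes only for $\gamma=0$, and we obtain
\begin{equation}\label{e:signed}
(q)_\infty^{-r}-B(q)=\sum_{\gamma\ge\gamma'\ge0}q^{E(\gamma,\gamma')}\,\Delta(v-\gamma-\gamma')\;[x^{\gamma-\gamma'}]\,\frac{J_{\gamma'}}{R_0}.
\end{equation}

Now $T\ge1$ on non-zero elements of $Q$. Hence in $J_{\gamma'}$ and in $R_0$, the coefficient of every $x^\delta$ with $\delta\ne0$ lies in $q\mathbb Z[[q]]$. Their constant terms in $x$ are $1/(q)_{\gamma'}$ and $1$. So the last factor in \eqref{e:signed} is divisible by $q$ if $\gamma\ne\gamma'$, and equals $1/(q)_\gamma$ if $\gamma=\gamma'$.

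By \eqref{e:Delta}, the terms with $\gamma\ne\gamma'$ are therefore divisible by $q^{N'+1}$. The term with $\gamma=\gamma'$ begins with $e(v-2\gamma)q^{F(\gamma)}$, and $F(\gamma)\ge N'$.
\end{proof}

\subsection{A discrepancy occurs at depth $N'$}
It remains to see that the sum in Proposition~\ref{p:expand} is not empty. We use the positivity of \eqref{e:ferm}, which requires a minimizing pair that defines a term of that formula.

\begin{lemma}\label{l:pair}
There is a pair $\gamma\ge\gamma'$ in $Q_+$ with $\Phi(\gamma,\gamma')=N'$ such that, with $\xi=v-\gamma-\gamma'$:
\begin{enumerate}[\upshape(1)]
\item $\mu+\gamma$ and $\mu+\gamma-\gamma'$ are dominant;
\item if $\xi\in Q_+$, then $(\mu+\gamma|\alpha_j)\ge1$ for every $j$ at which $\xi_j$ is minimal.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the minimizing pairs, choose one with $\hgt(\gamma-\gamma')$ largest. Put $a_j=(\mu+\gamma|\alpha_j)$ and $c_j=(\gamma'|\alpha_j)$.

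Replacing $\gamma$ by $\gamma+\alpha_j$ must strictly increase $\Phi$. It changes $E$ by $a_j+1$, so
\[
a_j\ \ge\ \psi(\xi)-\psi(\xi-\alpha_j).
\]
The right side is non-negative, and it equals $1$ if $\xi\in Q_+$ and $\xi_j$ is minimal. So $\mu+\gamma$ is dominant and (2) holds.

We must still show that $a_j\ge c_j$, and may assume $c_j\ge1$. Then $\gamma'_j\ge1$, so we may replace $\gamma'$ by $\gamma'-\alpha_j$. This too must strictly increase $\Phi$, that is,
\[
1-c_j+\psi(\xi+\alpha_j)-\psi(\xi)>0.
\]
Hence $c_j=1$ and $\psi(\xi+\alpha_j)=\psi(\xi)+1$. The latter forces $\xi_j\ge-1$ and $\xi_k>\xi_j$ for all $k\ne j$.

If $\xi_j\ge0$, then $a_j\ge1$ by (2). If $\xi_j=-1$, then all other $\xi_k$ are non-negative, so $(\xi|\alpha_j)\le-2$. As $\lambda=(\mu+\gamma)+\gamma'+\xi$ is dominant, we get $0\le a_j+1-2$. In both cases $a_j\ge1=c_j$.
\end{proof}

\begin{proposition}\label{p:positive}
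We have $b_{N'}<p_r(N')$.
\end{proposition}
\begin{proof}
Multiply \eqref{e:ferm} by $q^M\dim V(\nu)_\mu$ and sum over dominant $\nu\ge\mu$. Index the terms by $\nu$ and the tail $\tau^2\ge\tau^3\ge\cdots$ of the chain. Put $\sigma=\nu-\mu+\sum_{k\ge2}\tau^k$, so that $\tau^1=v-\sigma$. Using \eqref{e:expo}, we get
\begin{equation}\label{e:tails}
B(q)=\sum_{\nu,\,\text{tails}}C(q)\;[\mu+\sigma,\ v-\sigma-\tau^2],
\end{equation}
where
\[
C(q)=\dim V(\nu)_\mu\;q^{(\mu|\sigma)+T(\sigma)}\prod_{k\ge2}q^{T(\tau^k)}\Bigl[\nu+\sum_{l>k}\tau^l,\ \tau^k-\tau^{k+1}\Bigr].
\]
Here the tails are those for which $\nu+\sum_{l>k}\tau^l$ is dominant for all $k\ge1$. The condition $\tau^1\ge\tau^2$ is enforced by the vanishing of the bracket in \eqref{e:tails}.

Neither the index set nor the polynomials $C(q)$ depend on~$\lambda$, and the $C(q)$ have non-negative coefficients. So if $\lambda$ is replaced by $\lambda+k\theta$ with $k\ge1$, no coefficient of any term of \eqref{e:tails} decreases.

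Take $\gamma,\gamma',\xi$ as in Lemma~\ref{l:pair}, and take $k\geq1$ with $\xi+k\theta\in Q_+$. By part (1) of the lemma, the data $\nu=\mu+\gamma-\gamma'$, $\tau^2=\gamma'$, $\tau^3=0$ index a term of \eqref{e:tails}. It has $\sigma=\gamma$, and its polynomial $C(q)$ has a positive coefficient at $q^{E(\gamma,\gamma')}$. Its bracket increases by
\[
[\mu+\gamma,\ \xi+k\theta]-[\mu+\gamma,\ \xi].
\]
This difference has a positive coefficient at $q^{\psi(\xi)}$. Indeed, if $\xi\notin Q_+$, its constant term is~$1$. If $\xi\in Q_+$ and $\xi_j$ is minimal, consider the tuple of partitions whose only non-empty member is the $j$th, with $\xi_j+1$ parts equal to~$1$. By part (2) of the lemma it is counted by the first bracket, and it is not counted by the second.

Thus $b_{N'}$ is strictly smaller for $\lambda$ than for $\lambda+k\theta$. For the latter it is at most $p_r(N')$ by \S\ref{sss:fock}.
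\end{proof}

\subsection{Proof of Theorem~\ref{t:range}}\label{ss:pfrange}
By Propositions~\ref{p:expand} and~\ref{p:positive}, some $\gamma\in Q_+$ has $F(\gamma)=N'$. Hence $N=N'$. Proposition~\ref{p:expand} now gives both \eqref{e:defect} and the equality $b_d=p_r(d)$ for $d<N$.

A non-zero element of $\h\otimes t$ maps $\mathcal F_{d+1}$ onto $\mathcal F_d$ and preserves $W(\lambda)_\mu$. It therefore induces a surjection between the quotients of these two spaces by their intersections with $W(\lambda)_\mu$. So $p_r(d)-b_d$ is non-decreasing, and is positive for all $d\ge N$.\qed

\subsection{Evaluating the range}
Write $g=\min_iv_i$ and $\phi(\gamma)=(\gamma|\gamma+\mu)$. Then
\begin{equation}\label{e:F}
F(\gamma)=\min_i\ \max\{\phi(\gamma),\ \phi(\gamma)+v_i+1-2\gamma_i\}.
\end{equation}

\begin{corollary}\label{c:explicit}
\begin{enumerate}[\upshape(a)]
\item We have $\min_i\lfloor v_i/\theta_i\rfloor<N\le g+1$. In particular $b_d=p_r(d)$ whenever $\lambda\ge\mu+d\theta$.
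\item If $\g$ is of type $A$, or if $\mu$ is regular, then $N=g+1$.
\item Let $\g$ be of type $D_r$, and let $\lambda=(l_1,\dots,l_r)$ in the usual orthonormal coordinates. Then $N=g+1$, unless $\mu=0$, $l_1=g\ge2$ and $l_2=1$. In that case $N=g$.
\item If $v_i\ge4(\varpi_i|\varpi_i)$ for all $i$, then $N=1+\min_i(v_i-c_i)$, where $c_i=\max_{\gamma\in Q_+}(2\gamma_i-\phi(\gamma))$. In type $E_8$ with $\mu=0$, we have $c_i=(\varpi_i|\varpi_i)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The upper bound is $F(0)$. A non-zero $\gamma\in Q$ is not conjugate to a minuscule weight, so $(\gamma|\alpha)\ge2$ for some root $\alpha$. Then $T(\gamma-\alpha)\le T(\gamma)-1$. By induction $\gamma$ is a sum of at most $T(\gamma)$ roots, whence
\begin{equation}\label{e:marks}
2\gamma_i\le\theta_i\,(\gamma|\gamma)\le\theta_i\,\phi(\gamma)\qquad(\gamma\in Q_+).
\end{equation}
If $v\ge d\theta$ and $\phi(\gamma)\le d$, then $\phi(\gamma)+v_i+1-2\gamma_i\ge d+1+(\theta_i-1)(d-\phi(\gamma))>d$. So $N>d$.

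(b) In type $A$ all $\theta_i$ equal $1$, and (a) applies. For $\gamma\in Q_+$ we have $\hgt\gamma\ge3\gamma_i-(\gamma|\alpha_i)$ and $(\gamma|\alpha_i)\le(\gamma|\gamma)$. So for regular $\mu$ we get $\phi(\gamma)\ge(\gamma|\gamma)+\hgt\gamma\ge3\gamma_i$, and $F(\gamma)\ge g+1$.

(c) Write $\mu=(m_1,\dots,m_r)$ and $\gamma=(y_1,\dots,y_r)\in\mathbb Z^r$. Then $\gamma_i=y_1+\dots+y_i$ for $i\le r-2$, and $\gamma_{r-1}+\gamma_r=y_1+\dots+y_{r-1}$. Suppose $F(\gamma)\le g$, and let $i$ attain the minimum in \eqref{e:F}. Then
\begin{equation}\label{e:D}
\phi(\gamma)\le g,\qquad 2\gamma_i-\phi(\gamma)\ge v_i+1-g\ge1.
\end{equation}
By \eqref{e:marks}, this forces $\theta_i=2$, so that $2\le i\le r-2$. It also gives $v_i<2g\le v_{r-1}+v_r$. Hence $l_a\ge m_a+1$ for some $a$ with $i<a<r$.

Suppose $(\mu|\alpha_k)>0$ for some $k\le r-2$. Then
\[
2\gamma_i-\phi(\gamma)\le2\gamma_i-\gamma_k-(\gamma|\gamma)\le\max(0,i-k),
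\]
because $\pm y-y^2\le0$ and $2y-y^2\le1$ for integers $y$. So every such $k$ is less than $i$. It follows that $m_i=\dots=m_{r-1}$, and hence $l_i\ge m_i+1$.

If there is such a $k$, take the largest. Then $m_{k+1}=\dots=m_i$, so $v_i-g\ge v_i-v_k\ge i-k$, which contradicts \eqref{e:D}. Therefore $m_1=\dots=m_i$ and $v_i\ge v_1+i-1$. Now
\[
i\le v_i+1-g\le2\gamma_i-\phi(\gamma)=i-(\gamma-\varpi_i|\gamma-\varpi_i)-(\mu|\gamma).
\]
Equality holds throughout. So $\gamma=\varpi_i$, $\mu=0$, $l_1=g$, $l_2=1$ and $F(\gamma)=g\ge\phi(\gamma)\ge2$. Conversely, for such $\lambda$ and $\mu$ we have $v_2=g+1$, and so $F(\theta)\le g$.

(d) By \eqref{e:F}, $N\ge1+\min_i(v_i-c_i)$. If $\gamma$ attains $c_i\geq0$, then $(\gamma|\gamma)\le2(\gamma|\varpi_i)$. The Cauchy--Schwarz inequality gives $2\gamma_i\le4(\varpi_i|\varpi_i)\le v_i$, so $F(\gamma)\le1+v_i-c_i$. Finally, for $\mu=0$ we have $2\gamma_i-\phi(\gamma)=(\varpi_i|\varpi_i)-(\gamma-\varpi_i|\gamma-\varpi_i)$, and $\varpi_i\in Q_+$ in type $E_8$.
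\end{proof}

For instance, in type $E_8$ with $\mu=0$ and $\lambda=k\theta$ for large $k$, we get $N=2k-3$, while $g=2k$.

In type $A$, the number $b_d$ counts the POPs with bounding sequence $\lambda$, weight $\mu$ and depth~$d$ \cite[\S4.6]{rrv}. So these POPs are equinumerous with the $r$-colored partitions of $d$ exactly when
\[
d\le\min_{1\le k\le r}\bigl(S_k(\lambda)-S_k(\mu^\downarrow)\bigr).
\]
This is the optimal range for the bijection of \cite[\S5]{rrv}. For $\lambda=(m,0,\dots,0)$ and $r\ge2$, it reads $d\le\min_i\mu_i$, while the hypothesis in \cite{rrv} allows only $d=0$.

\section{The top grade in arbitrary type}\label{s:all}
\noindent
In this section $\g$ is any simple Lie algebra, and $\mu\le\lambda$ are dominant. We describe the top graded piece of $W(\lambda)_\mu$ in terms of a simply laced algebra containing $\g$.

\subsection{The unfolded diagram}
Put $t_a=2/(\alpha_a|\alpha_a)$ and $\ell_a=\langle\lambda,\alpha_a^\vee\rangle$. Form a graph with vertices $(a,c)$, $1\le c\le t_a$. Join $(a,c)$ to $(b,c')$ if $a$ and $b$ are adjacent and either $t_a\ne t_b$ or $c=c'$. This is the Dynkin diagram of a simply laced algebra $\tilde\g$. For $\g$ of type $B_r$, $C_r$, $F_4$, $G_2$, it has type $D_{r+1}$, $A_{2r-1}$, $E_6$, $D_4$ respectively.

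The algebra $\g$ is the fixed subalgebra of a diagram automorphism of $\tilde\g$. Restriction of weights, written $\xi\mapsto\bar\xi$, sends $\alpha_{a,c}$ to $\alpha_a$ and $\varpi_{a,c}$ to $\varpi_a$. We use the normalized form of $\tilde\g$ on its weights, and write $\tilde Q_+$ for the non-negative part of its root lattice. Put
\[
\tl=\sum_a\ell_a\varpi_{a,1},\qquad
\mathcal C=\{\beta\in\tilde Q_+:\bar\beta\le\lambda-\mu\},\qquad
f(\beta)=(\tl|\beta)-T(\beta)=\tfrac12\bigl((\tl|\tl)-(\tl-\beta|\tl-\beta)\bigr).
\]
Call $\beta\in\tilde Q_+$ \emph{admissible} if, for every $a$,
\[
\beta_{a,1}\ge\dots\ge\beta_{a,t_a}\qquad\text{and}\qquad\sum_{c\le j}(\tl-\beta|\alpha_{a,c})\ge0\quad(1\le j\le t_a).
\]
The case $j=t_a$ shows that $\lambda-\bar\beta$ is then dominant.

\begin{theorem}\label{t:all}
Let $\tilde\mu$ be a shortest one among the weights of the $\tilde\g$-module $V(\tl)$ that restrict to~$\mu$.
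\begin{enumerate}[\upshape(A)]
\item The highest grade in $W(\lambda)_\mu$ is $M=\frac12\bigl((\tl|\tl)-(\tilde\mu|\tilde\mu)\bigr)$.
\item The dimension of $W(\lambda)_\mu[M]$ is $\sum_\beta\dim V(\lambda-\bar\beta)_\mu$, summed over the admissible $\beta\in\mathcal C$ with $f(\beta)=M$.
\end{enumerate}
\end{theorem}

For simply laced $\g$ only $\beta=\lambda-\mu$ occurs, and we recover \cite[Proposition~4.2]{rrv}. Otherwise the dimension can be arbitrarily large. In type $C_r$ with $\lambda=\varpi_2$ and $\mu=0$, the weight $\tl$ is minuscule. So $M=0$, and the top piece is $V(\varpi_2)_0$, of dimension $r-1$.

\begin{lemma}\label{l:max}
The maximum of $f$ on $\mathcal C$ is $M$, and it is attained at an admissible element.
\end{lemma}
\begin{proof}
Choose a maximizer $\beta\in\mathcal C$ of least height. For each $a$, sort the numbers $\beta_{a,c}$ into non-increasing order. This changes neither $\bar\beta$ nor the height. By the rearrangement inequality it does not decrease
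\[
f(\beta)=\sum_a\ell_a\beta_{a,1}-\sum_{a,c}\beta_{a,c}^2+\sum_{\text{edges}}\beta_{a,c}\beta_{b,c'}.
\]
So we may assume that $\beta$ is sorted.

Suppose that $(\tl-\beta|\alpha_{a,c})<0$ for some $(a,c)$. Then $\beta_{a,c}>0$, so $\beta-\alpha_{a,c}\in\mathcal C$. Also $f(\beta-\alpha_{a,c})=f(\beta)-(\tl-\beta|\alpha_{a,c})-1\ge f(\beta)$. This contradicts the choice of $\beta$. Hence $\tl-\beta$ is dominant, and $\beta$ is admissible.

The highest weight vector of $V(\tl-\beta)$ generates a copy of the $\g$-module $V(\lambda-\bar\beta)$, which has $\mu$ as a weight. So some weight of $V(\tl-\beta)$ restricts to~$\mu$. It is a weight of $V(\tl)$, and it is no longer than $\tl-\beta$. Thus $M\ge f(\beta)$. Conversely $\tl-\tilde\mu\in\mathcal C$, so $f(\beta)\ge f(\tl-\tilde\mu)=M$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:all}}
We use the fermionic formula of \cite[\S4]{hkoty}, which holds for $W(\lambda)$ in all types by \cite[Corollary~C]{naoi}. For a finitely supported family $m=(m_{a,j})_{j\ge1}$ of non-negative integers, put
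\[
p_{a,j}=\ell_a-\sum_{b,k}(\alpha_a|\alpha_b)\min(t_bj,t_ak)\,m_{b,k},\qquad
\chi(m)=\frac12\sum_{a,j}m_{a,j}(\ell_a-p_{a,j})-\sum_{a,j}\ell_am_{a,j}.
\]
The formula reads
\begin{equation}\label{e:fermall}
\sum_k\bigl[W(\lambda)[k]:V(\nu)\bigr]q^{-k}=\sum_mq^{\chi(m)}\prod_{a,j}\binom{p_{a,j}+m_{a,j}}{m_{a,j}}_q,
\end{equation}
summed over those $m$ with all $p_{a,j}\ge0$ and $\sum j\,m_{a,j}\alpha_a=\lambda-\nu$.

Put $n_{a,j}=\sum_{k\ge j}m_{a,k}$ and
\[
\tau^k=\sum_{a,c}n_{a,(k-1)t_a+c}\;\alpha_{a,c}\in\tilde Q_+,
\]
so that $\sum_k\overline{\tau^k}=\lambda-\nu$. We have $\sum_k\min(t_bj,t_ak)m_{b,k}=\sum_{s=1}^{t_bj}n_{b,\lceil s/t_a\rceil}$. With $p_{a,0}=\ell_a$, it follows that
\[
p_{a,j-1}-p_{a,j}=\sum_b(\alpha_a|\alpha_b)\sum_{s=t_b(j-1)+1}^{t_bj}n_{b,\lceil s/t_a\rceil}.
\]
Write $j=(k-1)t_a+c$ with $1\le c\le t_a$. The term $b=a$ is $2n_{a,j}$. An adjacent $b$ contributes $-n_{b,j}$ if $t_b=t_a$, contributes $-n_{b,k}$ if $t_b<t_a$, and contributes $-\sum_{c'=1}^{t_b}n_{b,(k-1)t_b+c'}$ if $t_b>t_a$. Therefore
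\begin{equation}\label{e:vac}
p_{a,j-1}-p_{a,j}=(\tau^k|\alpha_{a,c}).
\end{equation}
Summation by parts gives $\sum_jm_{a,j}(\ell_a-p_{a,j})=\sum_jn_{a,j}(p_{a,j-1}-p_{a,j})$. Hence
\[
-\chi(m)=f(\tau^1)-\sum_{k\ge2}T(\tau^k).
\]

The term of \eqref{e:fermall} indexed by $m$ contributes $V(\nu)$ once in grade $-\chi(m)$, and otherwise only in lower grades. It affects the weight $\mu$ only if $\nu\ge\mu$, and then $\tau^1\in\mathcal C$. By Lemma~\ref{l:max} we then have $-\chi(m)\le M$, with equality exactly when $\tau^2=0$ and $f(\tau^1)=M$.

By \eqref{e:vac}, the map $m\mapsto\tau^1$ is a bijection from the families with $\tau^2=0$ and all $p_{a,j}\ge0$ onto the admissible elements of $\tilde Q_+$. This gives the formula in (B), and shows that no grade above $M$ occurs. The sum in (B) is positive by Lemma~\ref{l:max}, which proves~(A).\qed

\end{document}
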